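# Long-Time Correlations of the Calogero-Sutherland Model with Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent correlations near a wall of the Calogero-Sutherland model of $BC_N$ type are derived from the Hamiltonian, for every coupling $\lambda>0$ and with errors uniform in the particle number. The two-point function of a local observable is shown to take the conformal form of a boundary field of dimension one. Its amplitude is the static response of the observable to a dilation. For wall strength $\mu>1/2$, all higher density correlations obey Wick's theorem at long times, and so converge to those of the $c=1$ chiral current. We also obtain the correlator of the boundary changing operator with its amplitude, and find a $\tau^{-3}$ term in the density correlation at the wall when $\mu=1/2$ and $\lambda\neq1$.

## I. Introduction

The Calogero-Sutherland (CS) models [1] are gases with inverse-square interactions whose eigenstates are known at any coupling. The member associated with the root system $BC_N$ lives on a segment. Its particles interact with each other and with their mirror images, with strength $\lambda$, and with two walls, with strengths $\mu$ and $\nu$.

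Yamamoto, Kawakami and Yang [2] matched the finite-size spectrum of this model with $c=1$ boundary conformal field theory (CFT). From CFT scaling relations they predicted the long-time decay of correlations near a wall. In particular, the density correlation should decay as $\tau^{-2}$, with corrections $\tau^{-4},\tau^{-6},\dots$. They checked this against Macêdo's formula [3] at the free point $\lambda=1$.

Later work tested the static predictions. Frahm and Matveenko [4] computed ground-state overlaps, and Friedel oscillations at integer $\lambda$. Nishigaki, Gangardt and Kamenev [5] obtained the asymptotic density profile with replicas. Multi-time formulas at the wall are available for the $\lambda=1$ dynamics [3,6], and boundary dynamics with interactions has been studied through effective field theory [7]. The exact dynamical results at other couplings [8] use translation invariance, while Gaussian fluctuation theorems such as [9] concern macroscopic observables. To our knowledge, the density correlation at microscopic distance from the wall has not been derived for general $\lambda$.

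In this article we derive it without assuming conformal invariance. At unit density, and after smearing in $y_1,y_2$,

$$
\langle\rho(y_1,\tau)\rho(y_2,0)\rangle_c=
\frac{\big(y_1\bar\rho(y_1)\big)'\,\big(y_2\bar\rho(y_2)\big)'}{\lambda L^2\sinh^2(\pi v\tau/L)}+O(\tau^{-5/2}). \tag{1}
$$

Here $\tau$ is imaginary time, $\bar\rho$ is the ground-state density profile, $v$ is the sound velocity, and $L/2$ is the length of the segment. The error is uniform in $L$. Thus (1) gives both exponent and amplitude, in the thermodynamic limit as well as in the finite-size scaling regime. We prove the corresponding statement for general local observables (Theorem 1), and for any number of density insertions when $\mu>1/2$ (Theorem 2). We then treat a sudden change of $\mu$ (Theorem 3) and the first subleading term (Theorem 4).

Two ideas come from random matrix theory. Following a resolvent-type observable along characteristics is due to Bourgade [10], and was used at the hard edge by Wang [11]. Deriving a local law from loop equations follows Bourgade, Mody and Pain [12]. We turn both into operator inequalities for the quantum Hamiltonian.

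Section II recalls the model, and Section III constructs its collective modes. Section IV derives the finite-size scaling of two-point functions, and Section V treats higher correlations. Section VI is devoted to the boundary changing operator.

## II. The $BC_N$-CS model

For $\lambda>0$ and $\mu,\nu\ge0$, the Hamiltonian on the alcove $0<q_1<\dots<q_N<L/2$ is

$$
\begin{aligned}
\mathcal H=-\sum_j\partial_j^2&+2\lambda(\lambda-1)\frac{\pi^2}{L^2}\sum_{i<j}\sum_\pm\frac1{\sin^2\frac\pi L(q_i\pm q_j)}\\
&+\frac{\pi^2}{L^2}\sum_j\Big[\frac{\mu(\mu-1)}{\sin^2\frac\pi Lq_j}+\frac{\nu(\nu-1)}{\cos^2\frac\pi Lq_j}\Big].
\end{aligned}
$$

We fix the unit of length by $L=2N$ and put

$$
\epsilon=\pi/N,\quad k_n=\epsilon n,\quad \theta_j=\epsilon q_j,\quad x_j=\sin^2(\theta_j/2),\quad k_F=\pi\lambda,\quad v=2k_F .
$$

Constants $C,c>0$, and those implied by $O(\cdot)$, may depend on the couplings and the observables. They never depend on $N$ or on the times. We assume that $N$ exceeds a fixed constant.

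The normalized ground state is

$$
\psi=e^{-U/2}\propto\prod_{i<j}(x_j-x_i)^\lambda\prod_jx_j^{\mu/2}(1-x_j)^{\nu/2}.
$$

The symbols $\langle\cdot\rangle$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure $\psi^2dq$. We work with

$$
H=\psi^{-1}(\mathcal H-E_0)\psi=-\Delta+\nabla U\cdot\nabla=\nabla^*\nabla,\qquad P_t=e^{-tH}.
$$

The multivariable Jacobi polynomials $J_\kappa(x)$, labelled by partitions with at most $N$ parts, form an orthogonal eigenbasis [13]. Their energies are

$$
E_\kappa=\epsilon^2\sum_i\big(l_i^2-(l_i^0)^2\big),\quad l_i=\kappa_i+l_i^0,\quad l_i^0=\lambda(N-i)+\alpha,\quad\alpha=\tfrac{\mu+\nu}2. \tag{2}
$$

This is the spectrum used in [2], and it fixes the self-adjoint realization. We derive identities on symmetric polynomials in $x$ and extend them by continuity. The form domain contains every Lipschitz function on the alcove, as one sees by reflecting it and taking Fejér means.

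Chebyshev's sum inequality and the spectral theorem give

$$
E_\kappa\ge c\epsilon|\kappa|,\qquad\|\nabla P_t\|\le t^{-1/2},\qquad\|HP_tf\|\le t^{-1/2}\|\nabla P_{t/2}f\|. \tag{3}
$$

In particular, for $t\ge N^2$ the operator $P_t$ contracts centred functions by $e^{-c\sqrt t}$.

If $f$ is a symmetric polynomial, so is $|\nabla f|^2$, and hence $\langle H|\nabla f|^2\rangle=0$. Bochner's formula therefore yields

$$
\|Hf\|^2=\|\nabla^2f\|^2+\langle Q(\nabla f)\rangle, \tag{4}
$$

where $Q$ is the Hessian form of $U$:

$$
Q(g)=\frac{\epsilon^2}2\Big[\lambda\sum_{i<j}\sum_\pm\frac{(g_i\pm g_j)^2}{\sin^2\frac{\theta_i\pm\theta_j}2}+\sum_j\Big(\frac\mu{x_j}+\frac\nu{1-x_j}\Big)g_j^2\Big]. \tag{5}
$$

Finally, $P_t$ preserves functions that increase in each coordinate. Indeed, it is the semigroup of the diffusion $dq=-\nabla U\,dt+\sqrt2\,dB$, normally reflected at the boundary [14]. The function $U$ is convex with nonpositive mixed second derivatives, so $(\nabla U(q)-\nabla U(q'))\cdot(q-q')_+\ge0$. Two ordered solutions driven by the same noise thus stay ordered.

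## III. Collective modes

The vector fields $V_n=\sum_j\sin(n\theta_j)\partial_j$ annihilate the ground state. We show that at low energy they act as phonon annihilation operators.

Let $p_n=\sum_j\cos n\theta_j$. For $z=u+i\eta$ with $\eta>0$, put $w=e^{i\epsilon z}$ and

$$
m(z)=1+\frac2N\sum_{n\ge1}w^np_n,\quad
\phi_z(q)=\frac2N\sum_{n\ge1}w^n\sin k_nq,\quad
V(z)=\sum_j\phi_z(q_j)\partial_j .
$$

Primes on $m$ and $V$ denote $\partial_z$, and primes on $\phi_z$ denote $\partial_q$. The real part of $m$ is a smoothed density:

$$
\operatorname{Re}m(z)=\sum_{j,\pm}K_\eta(u\pm q_j),\qquad
K_\eta(q)=\frac{1-e^{-2\epsilon\eta}}{2N|1-e^{i\epsilon(q+i\eta)}|^2}.
$$

Write $\hat\eta=\min(\eta,N)$. Summing the geometric series and using $1-|w|\ge c\hat\eta/N$ gives

$$
\sum_j|\phi_z(q_j)|^2+|m'|\le\frac{C\operatorname{Re}m}{\hat\eta},\qquad|\nabla m|^2\le\frac{C\operatorname{Re}m}{\hat\eta^3}. \tag{6}
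$$

For a vector-valued function $A(z)=\frac2N\sum_nw^nA_n$ we use the norm

$$
\|A\|_\eta^2=\frac14\int_{-N}^N\|A(u+i\eta)\|^2du=\frac2N\sum_ne^{-2k_n\eta}\|A_n\|^2,
$$

with inner product $(\cdot,\cdot)_\eta$. We often use $\frac1N\sum_nk_n^pe^{-k_nt}\le C_pt^{-p-1}$.

### A. Density fluctuations

The field $V_n$ is tangent to the walls of the alcove. Integration by parts gives $\langle V_nh\rangle=\langle W_nh\rangle$ for Lipschitz $h$, with $W_n=V_nU-k_np_n$. We symmetrize the pair terms using

$$
(\sin n\theta-\sin n\theta')\cot\tfrac{\theta-\theta'}2=\cos n\theta+\cos n\theta'+2\sum_{r=1}^{n-1}\cos(r\theta+(n-r)\theta').
$$

The result is

$$
\begin{aligned}
W_n/\epsilon={}&-2\lambda Np_n-2\lambda\sum_{r=1}^{n-1}p_rp_{n-r}+(\lambda-1)np_n\\
&-\sum_j\sin n\theta_j\Big[(\mu-\tfrac\lambda2)\cot\tfrac{\theta_j}2-(\nu-\tfrac\lambda2)\tan\tfrac{\theta_j}2\Big].
\end{aligned}
$$

Hence $W=\frac2N\sum_nw^nW_n$ equals

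$$
W=-\frac v2(m^2-1)+i(1-\lambda)m'-\beta m+\epsilon(\mu+\nu-\lambda), \tag{7}
$$

$$
\beta=\epsilon\Big[(\mu-\tfrac\lambda2)\frac{1+w}{1-w}+(\nu-\tfrac\lambda2)\frac{1-w}{1+w}\Big],\qquad|\beta|\le C/\hat\eta .
$$

Now take the real part of $\langle Wh\rangle=\langle Vh\rangle$ with $h=(\bar m-1)|G|^2$. The first term of (7) produces

$$
Z^2=\big\langle(1+\operatorname{Re}m)|m-1|^2|G|^2\big\rangle .
$$

The remaining terms of (7) are at most $C(2+|m-1|)/\hat\eta$. By (6),

$$
|V\bar m|\le C\hat\eta^{-2}\operatorname{Re}m,\qquad|V|G|^2|\le C(\operatorname{Re}m/\hat\eta)^{1/2}|G||\nabla G|.
$$

The Cauchy-Schwarz inequality then gives, for $\hat\eta\ge1$,

$$
Z^2\le C\hat\eta^{-1}(Z\|G\|+Z^2)+C\hat\eta^{-2}\|G\|^2+C\hat\eta^{-1/2}Z\|\nabla G\|.
$$

For large $\hat\eta$ the factors of $Z$ can be absorbed on the left, which proves the following.

**Lemma 1.** *There is a constant $\eta_0\ge2$ such that, for $\eta\ge\eta_0$ and Lipschitz $G$,*

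$$
\|(m(z)-1)G\|\le C\big(\hat\eta^{-1}\|G\|+\hat\eta^{-1/2}\|\nabla G\|\big).
$$

Let $N_R$ be the number of particles in $[0,R]$. For $\eta,|q|\le N$ we have $K_\eta(q)\ge c\eta/(q^2+\eta^2)$. Thus $N_R\le C_R\operatorname{Re}m(i\eta_0)$, and

$$
\|N_RG\|\le C_R(\|G\|+\|\nabla G\|). \tag{8}
$$

### B. The energy carried by the modes

Let $f$ be real, $g=\nabla f$, $\eta_0\le\eta\le N$ and $K^\pm_{ij}=K_{2\eta}(q_i\pm q_j)$. Expanding the square gives $\|Vf\|_\eta^2=\langle\sum_{i,j}g_ig_j(K^-_{ij}-K^+_{ij})\rangle$, that is,

$$
\|Vf\|_\eta^2=\Big\langle\sum_jg_j^2\operatorname{Re}m(q_j+2i\eta)\Big\rangle-\frac12\Big\langle\sum_{i,j,\pm}K_{ij}^\pm(g_i\pm g_j)^2\Big\rangle. \tag{9}
$$

The kernel obeys $K_{2\eta}(q)\le C\eta\epsilon^2/\sin^2(\epsilon q/2)$ and $K_{2\eta}\le C/\eta$. Use the first bound for $i\ne j$ and the second for $i=j$. By (4) and (5), the last term of (9) is at most $C\eta\|Hf\|^2+C\eta^{-1}\|\nabla f\|^2$ in size.

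In the first term, write

$$
\operatorname{Re}m(q_j+2i\eta)-1=\int_{-N}^NK_\eta(q_j-u)\,(\operatorname{Re}m(u+i\eta)-1)\,du .
$$

Apply Lemma 1 to $G=K_\eta(q_j-u)^{1/2}g_j$, noting that $|\partial_qK_\eta^{1/2}|\le CK_\eta^{1/2}/\eta$. After summing over $j$ and integrating over $u$, the first term of (9) differs from $\|\nabla f\|^2$ by at most

$$
C\|\nabla f\|\big(\eta^{-1}\|\nabla f\|+\eta^{-1/2}\|\nabla^2f\|\big).
$$

Using (4) once more and polarizing, we obtain:

**Lemma 2.** *For $\eta_0\le\eta\le N$, put $\delta(f)^2=\eta^{-1}\|\nabla f\|^2+\eta\|Hf\|^2$. Then*

$$
|(\nabla f,\nabla h)-(Vf,Vh)_\eta|\le C\,\delta(f)\,\delta(h).
$$

### C. Propagation

Direct differentiation gives

$$
[H,V]f=2\sum_j\partial_j^*\big(\phi_z'(q_j)\partial_jf\big)-\nabla W\cdot\nabla f,\qquad\partial_j^*=-\partial_j+\partial_jU .
$$

Since $\nabla m\cdot\nabla=iV'$, equation (7) turns this into

$$
[H,V]=ivV'+\mathcal R,\qquad
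\mathcal R=2\nabla^*\phi_z'\nabla+i\big(v(m-1)+\beta\big)V'+(1-\lambda)V'' .
$$

Differentiating $P_sV(z+ivs)P_{t-s}f$ in $s$ gives the exact formula

$$
V(z)P_tf=P_tV(z+ivt)f+\int_0^tP_{s/2}R_s(z)\,ds, \tag{10}
$$

where $R_s(z)=P_{s/2}\mathcal R(z+ivs)P_{t-s}f$.

To estimate $R_s$, let $\eta\ge2\eta_0$, $\zeta=\eta+vs$ and $h=P_{t-s}f$. We have $\|P_{s/2}\nabla^*\|\le Cs^{-1/2}$ and $\int|\phi'_{u+i\zeta}(q)|^2du\le C\zeta^{-3}$. The first term of $\mathcal R$ therefore contributes at most $C\zeta^{-3/2}s^{-1/2}\|\nabla h\|$.

For the other terms, the Fourier series and Lemma 2 give

$$
\zeta\|V'h\|_\zeta+\zeta^2\|V''h\|_\zeta\le Ce^{-\epsilon\zeta/4}\|Vh\|_{\eta_0}\le Ce^{-\epsilon\zeta/4}(\|\nabla h\|+\|Hh\|).
$$

By Lemma 1 and duality, $\|P_{s/2}(m-1)\|\le C(\hat\zeta^{-1}+\hat\zeta^{-1/2}s^{-1/2})$. The factor $e^{-\epsilon\zeta/4}$ allows us to replace $\hat\zeta$ by $\zeta$, and $\zeta^{-1/2}\le Cs^{-1/2}$. We arrive at:

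**Lemma 3.** *Let $X_f(t)=\|\nabla P_tf\|+\|HP_tf\|$. For $\eta\ge2\eta_0$,*

$$
\|R_s\|_\eta\le C(\eta+s)^{-3/2}s^{-1/2}X_f(t-s).
$$

## IV. Finite-size scaling analysis

Let $S=\sum_jq_j\partial_j$ be the generator of dilations. We call a real $C^2$ function $F$ on the closed alcove a *boundary observable* if

$$
\Big\|\sum_j(1+q_j)^2|\partial_jF|\Big\|+\Big\|\sum_j(1+q_j)|\partial_jSF|\Big\|\le C,
$$

and we put $c_F=\langle SF\rangle$. By (8), this class contains every smeared density $F=\sum_jf(q_j)$ with $f\in C_c^\infty([0,\infty))$.

We first find the rate of decay. For this we assume only that $F$ is Lipschitz and $\|\sum_j(1+q_j)|\partial_jF|\|\le C$, so that $\|V_nF\|\le Ck_n$. Set

$$
M=\sup_{t\ge0}(1+t)^{3/2}\|\nabla P_tF\|.
$$

At fixed $N$ this is finite, because of the spectral gap. By (3), $X_F(t)\le CM(1+t^{-1/2})(1+t)^{-3/2}$.

For $4\eta_0^2\le t\le N^2$ choose $\eta=\sqrt t$. The first term of (10) then has norm $O(t^{-3/2})$. Splitting the integral at $s=t/2$, Lemma 3 bounds its norm by

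$$
Ct^{-2}\int_0^{t/2}X_F(s)\,ds+C\eta^{-1}\sup_{s\ge t/2}X_F(s)\le CMt^{-2}. \tag{11}
$$

Also $\delta(P_tF)\le CMt^{-7/4}$. Lemma 2 now gives

$$
(1+t)^{3/2}\|\nabla P_tF\|\le C+CMt^{-1/4}.
$$

Beyond a fixed time the last term is at most $M/2$. Before that time, and for $t\ge N^2$, the left side is bounded by $C\|\nabla F\|$. Hence $M\le C$. Integrating $\frac d{dt}\|P_tF\|^2=-2\|\nabla P_tF\|^2$, we get

$$
\|\nabla P_tF\|\le C(1+t)^{-3/2},\qquad\|P_tF-\langle F\rangle\|\le C(1+t)^{-1}. \tag{12}
$$

Now let $F$ be a boundary observable. Since $|\sin y-y|\le y^2$, we have $\|V_nF-k_nSF\|\le Ck_n^2$. Estimate (12) applies to $SF$, so

$$
\|P_tV_nF-k_nc_F\|\le C(k_n^2+k_n/t).
$$

Put $\mathcal K(z)=\frac2N\sum_nk_nw^n$. In the same range of $t$, equations (10) and (11) yield

$$
\|VP_tF-c_F\,\mathcal K(\cdot+ivt)\|_{\sqrt t}\le Ct^{-2}. \tag{13}
$$

Insert (13) for two observables into Lemma 2. Dropping the factor $e^{-2k_n\sqrt t}$ costs $O(t^{-7/2})$, and we find

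$$
(\nabla P_tF_1,\nabla P_tF_2)=c_{F_1}c_{F_2}\frac2N\sum_nk_n^2e^{-2vk_nt}+O(t^{-7/2}).
$$

This also holds for bounded $t\ge1/2$, and for $t\ge N^2$, where both sides are $O(e^{-c\sqrt t})$. Twice the integral of the left side over $t>\tau/2$ is the connected correlation at time $\tau$. On the right side the same operation produces

$$
g_L(\tau)=\frac2{Nv}\sum_nk_ne^{-vk_n\tau}=\frac1{\lambda L^2\sinh^2(\pi v\tau/L)} .
$$

We have proved our first result.

**Theorem 1.** *Let $\lambda>0$ and $\mu,\nu\ge0$. For boundary observables $F_1,F_2$ and $\tau\ge1$, uniformly in $N$,*

$$
(F_1,P_\tau F_2)-\langle F_1\rangle\langle F_2\rangle=c_{F_1}c_{F_2}\,g_L(\tau)+O(\tau^{-5/2}).
$$

For $\tau\ll L$ one has $g_L(\tau)\simeq1/(\pi^2\lambda v^2\tau^2)$. For a smeared density,

$$
c_F=\int yf'(y)\bar\rho(y)\,dy=-\int f\,(y\bar\rho)'\,dy,
$$

which gives (1). By Lemma 1 with $G=1$, the mean density over a long interval is close to one. So $c_F$ stays away from zero if $f$ is nonincreasing and strictly decreasing on a long enough interval. The exponent 2 is therefore attained.

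As a check, take $\lambda=1$ and $L=\infty$. Then $(y\bar\rho)'=\pi^2yJ^2_{\mu-1/2}(\pi y)$ in terms of a Bessel function, and (1) becomes

$$
\frac{y_1y_2}{4\tau^2}J^2_{\mu-1/2}(\pi y_1)J^2_{\mu-1/2}(\pi y_2).
$$

This is the leading term of Macêdo's formula as quoted in [2], whose time variable is $2\tau$.

## V. Higher correlation functions

A two-point function does not identify a field theory, so we now determine all the others. In this section $\mu>1/2$, and all observables are centred smeared densities supported in $[0,R]$. We write $\prec$ for an inequality up to a factor $C(\log\tau)^C$, where $\tau\ge2$.

### A. An operator bound

We need a version of (12) that holds between arbitrary low-energy states. Put $\Lambda=\sum_j\log x_j$ and $\Phi=-\epsilon^2\sum_jx_j^{-1}$. Both functions are increasing, and differentiation gives

$$
H\Lambda=(\mu-\tfrac12)\Phi+\text{const}.
$$

Since $\mu>1/2$, the function $\Phi$ is integrable, and the identity holds weakly with no boundary term.

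For large $C$ the functions $C\Phi\pm F$ are increasing. Apply $P_t$, integrate over $0<t<T$, and add the appropriate multiple of the increasing function $P_T\Lambda$. This shows that $C\Lambda\pm\int_0^TP_tF\,dt$ is increasing, with $C$ independent of $T$. Therefore

$$
|\partial_jH^{-1}F|\le C\partial_jΛ\le C/q_j .
$$

Using $\langle Fh_1h_2\rangle=\langle\nabla H^{-1}F\cdot\nabla(h_1h_2)\rangle$, we obtain

$$
|(h_1,Fh_2)|\le C\Big\langle|h_1|\sum_j\frac{|\partial_jh_2|}{q_j}\Big\rangle+(1\leftrightarrow2). \tag{14}
$$

For $i<j$, both sines in (5) are at most $\theta_j$ in modulus. Together with the $\mu$ term, this gives the Hardy-type inequality $Q(g)\ge c\sum_jj\,g_j^2/q_j^2$. By Cauchy-Schwarz,

$$
\sum_j\frac{|g_j|}{q_j}\le C\Big(Q(g)\sum_{j\le N_T}\frac1j\Big)^{1/2}+|g|\Big(\sum_{q_j>T}q_j^{-2}\Big)^{1/2}.
$$

For $\eta_0\le T\le N$ we have $N_T\le CT\operatorname{Re}m(iT)$ and $\sum_{q_j>T}q_j^{-2}\le C\operatorname{Re}m(iT)/T$. For $T>N$ we have $N_T\le T$, and the last sum is empty.

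Take $h_1,h_2$ to be images of unit vectors under $P_T$. Then $\|\nabla h_i\|\le T^{-1/2}$ and $\|Hh_i\|\le T^{-1}$. Lemma 1 gives $\|(1+\operatorname{Re}m(iT))^{1/2}h_i\|\le C$. From (4) and (14) we conclude that

$$
\|P_TFP_T\|\le C\sqrt{\log T}/T .
$$

For bounded times we use (8) and $|F|\le C(1+N_R)$ instead. Altogether,

$$
\|P_sFP_t\|=\|P_tFP_s\|\prec\frac1{1+\min(s,\tau)}\qquad(s\ge0,\ t\ge\tau/4). \tag{15}
$$

### B. Wick's theorem

Let $\tau_1>\dots>\tau_r$ have gaps $t_j=\tau_j-\tau_{j+1}\ge\tau$. We may assume that $\tau$ is large. Define

$$
\Xi_r=F_r,\qquad\Xi_j=F_jP_{t_j}\Xi_{j+1},\qquad\mathcal G=\langle\Xi_1\rangle .
$$

By (15), each factor $F_j$ flanked by evolutions of duration at least $\tau/4$ contributes $\prec\tau^{-1}$. Moreover,

$$
X_{\Xi_j}(s)\prec\tau^{-(r-j)}\chi(s),\qquad\chi(s)=\frac{s^{-1/2}}{1+\min(s,\tau)}. \tag{16}
$$

For $s\ge1$ this follows from (3) and (15). For $s\le1$ it follows from (3) and a bound on $\|\nabla\Xi_j\|$. Indeed, $|\nabla(Fh)|\le C(1+N_R)(|h|+|\nabla h|)$, which (8) and (4) control by $\|h\|+\|Hh\|$.

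Fix $\tau/2\le t\le N^2$ and $\eta=\sqrt t$. In $V(z)P_t\Xi_2$ we move $V$ to the right, through each semigroup by (10) and through each $F_j$ by the Leibniz rule. Three kinds of terms appear.

*Leibniz terms.* Here $F_j$ is replaced by $V(z+iv(t+\tau_2-\tau_j))F_j$. Write

$$
V_nF_j=k_nc_{F_j}+k_n(SF_j-c_{F_j})+O(k_n^2N_R).
$$

The function $SF_j-c_{F_j}$ is again a centred smeared density. By (15) and (8), the last two terms contribute $\prec\tau^{-5/2}\tau^{-(r-2)}$.

*The remainder from $P_t$.* By Lemma 3 and (16), splitting at $s=t/2$, its norm is

$$
\prec\tau^{-(r-2)}\int_0^t(\eta+s)^{-3/2}s^{-1/2}\chi(t-s)\,ds\prec\tau^{-r}.
$$

*The remainder from $P_{t_{j-1}}$, $j\ge3$.* The argument of $V$ now has imaginary part at least $c\tau$. We apply (15) to $F_{j-1}$, using the factor $P_{s/2}$ in (10). The norm is

$$
\prec\tau^{-(r-3)}\int_0^{t_{j-1}}(\tau+s)^{-3/2}\chi(s)\chi(t_{j-1}-s)\,ds\prec\tau^{-r}.
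$$

The last step splits the integral according to whether $t_{j-1}-s\ge\tau/2$. It uses $\int_0^\tau\chi\le C$, and $\chi(s)\le C\tau^{-1}s^{-1/2}$ for $s\ge\tau/2$.

Let $\Xi_2^{(j)}$ be $\Xi_2$ with $F_j$ replaced by $1$. We have shown that

$$
\Big\|VP_t\Xi_2-\sum_{j\ge2}c_{F_j}\mathcal K\big(\cdot+iv(t+\tau_2-\tau_j)\big)P_t\Xi_2^{(j)}\Big\|_\eta\prec\tau^{-r}. \tag{17}
$$

Since $F_1$ is centred,

$$
\mathcal G=2\int_{t_1/2}^\infty(\nabla P_tF_1,\nabla P_t\Xi_2)\,dt .
$$

Apply Lemma 2, then (13), then (17), and finally drop the factor $e^{-2k_n\eta}$. The errors in the integrand are

$$
\prec t^{-5/2}\tau^{1-r}+t^{-3/2}\tau^{-r}+t^{-7/2}\tau^{2-r}.
$$

Times $t>N^2$ contribute $O(e^{-c\sqrt\tau})$. Integration gives

$$
\Big|\mathcal G-\sum_{j\ge2}c_{F_1}c_{F_j}\,g_L(\tau_1-\tau_j)\,\langle\Xi_2^{(j)}\rangle\Big|\prec\tau^{-r-1/2}.
$$

The average $\langle\Xi_2^{(j)}\rangle$ is the correlation function with $F_1$ and $F_j$ omitted. Induction on $r$ proves the following.

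**Theorem 2.** *Let $\lambda>0$, $\mu>1/2$ and $\nu\ge0$. For centred smeared densities at times separated by at least $\tau\ge2$, uniformly in $N$,*

$$
\langle F_1(\tau_1)\cdots F_r(\tau_r)\rangle=\prod_ic_{F_i}\sum_{\text{pairings}}\ \prod_{\{i,j\}}g_L(\tau_i-\tau_j)+O\big(\tau^{-r-1/2}\log^C\tau\big).
$$

Thus, whenever $c_F$ stays away from zero, the field $\pi v\sqrt\lambda\,F/c_F$ becomes Gaussian with covariance $(\pi v/L)^2/\sinh^2(\pi v\tau/L)$. These are the correlations of the $c=1$ chiral $U(1)$ current on the edge of a strip of width $L/2$.

## VI. The boundary changing operator

Suppose that the system starts in the ground state $\psi'$ with wall strength $\mu'\ge0$, and then evolves with strength $\mu$. Put

$$
s=\frac{\mu'-\mu}2,\qquad\gamma=\frac{s^2}\lambda,\qquad\mathcal O=\frac{\prod_jx_j^s}{\langle\prod_jx_j^s\rangle}.
$$

The return amplitude is $\langle\psi'|e^{-\tau(\mathcal H-E_0)}|\psi'\rangle=(\mathcal O,P_\tau\mathcal O)/\|\mathcal O\|^2$.

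We first recall some formulas for the Jack polynomials $\mathsf P_\sigma$ with parameter $1/\lambda$. The box $(i,j)$ has content $j-1-\lambda(i-1)$. Let $[u]_\kappa$ be the product of $u+\text{content}$ over the boxes of $\kappa$, and let $\mathrm{ct}(\kappa)$ be the sum of the contents. Let $h_\kappa$ and $h'_\kappa$ be the products of $\text{arm}+\lambda\,\text{leg}+\lambda$ and $\text{arm}+\lambda\,\text{leg}+1$. Then [15]

$$
\prod_j(1-y_j)^s=\sum_\sigma\frac{[-s]_\sigma}{h'_\sigma}\mathsf P_\sigma(y),\qquad
\sum_{|\kappa|=n}\frac{[-s]_\kappa^2}{h_\kappa h'_\kappa}=\frac{(\gamma)_n}{n!}. \tag{18}
$$

With $a=\mu+\frac12$ and $D=2l_1^0+1$, the Kadell and Selberg integrals [16] give

$$
\langle\mathsf P_\sigma\mathcal O\rangle=\mathsf P_\sigma(1^N)\frac{[a+(N-1)\lambda+s]_\sigma}{[D+s]_\sigma},\qquad
\|\mathcal O\|^2=\prod_{j=0}^{N-1}\frac{b(a+j\lambda)}{b(D-j\lambda)}, \tag{19}
$$

where $b(u)=\Gamma(u)\Gamma(u+2s)/\Gamma(u+s)^2=\exp(s^2/u+O(u^{-2}))$. In particular, $\|\mathcal O\|^2\le CN^\gamma$.

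Normalize $J_\kappa(1^N)=1$. This polynomial is a combination of the $\mathsf P_\sigma(x)$ with $\sigma\subset\kappa$, with nonzero top coefficient. The same holds with $\mathsf P_\sigma(1-x)$. Its norm is given by $\|J_\kappa\|^{-2}=\mathcal D(l)/\mathcal D(l^0)$ [13], where

$$
\mathcal D(l)=\prod_{i<j}d(l_i-l_j)\,d(l_i+l_j)\prod_ie(l_i),
$$

$$
d(u)=\frac{u\,\Gamma(u+\lambda)}{\Gamma(u+1-\lambda)},\qquad
e(u)=\frac{u\,\Gamma(u+\alpha)\,\Gamma(u+\frac{1+\nu-\mu}2)}{\Gamma(u+1-\alpha)\,\Gamma(u+\frac{1+\mu-\nu}2)} .
$$

The case $\alpha=0$ is understood by continuity. The factors $d(l_i-l_j)$ contribute $[N\lambda]_\kappa[(N-1)\lambda+1]_\kappa/(h_\kappa h'_\kappa)$ to the ratio [15].

### A. The Fermi-edge law

The form factor is

$$
\langle J_\kappa\mathcal O\rangle=(-1)^{|\kappa|}\frac{[-s]_\kappa}{[D+s]_\kappa}. \tag{20}
$$

Expansions of this kind underlie the measures of Olshanski and Osinenko [17], and we claim no novelty for (20). Here is a short proof.

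By (19), $[D+s]_\kappa\langle J_\kappa\mathcal O\rangle$ is a monic polynomial in $s$ of degree $|\kappa|$. Suppose that $s>-a$ is the content of a box of $\kappa$. Then (18), with $y=t(1-x)$ and $t<1$, contains only terms with $\sigma\not\supset\kappa$, and these are orthogonal to $J_\kappa$. Letting $t\uparrow1$ shows that $s$ is a zero. For irrational $\lambda$ and large $a$, this gives all $|\kappa|$ zeros. Both sides of (20) are rational in the parameters, so the general case follows.

Consequently,

$$
(\mathcal O,P_\tau\mathcal O)=\sum_\kappa\frac{[-s]_\kappa^2}{h_\kappa h'_\kappa}\,\Omega_\kappa\,e^{-\tau E_\kappa},\qquad\Omega_\emptyset=1, \tag{21}
$$

where adding a box to row $i$, with $l=l_i$, multiplies $\Omega_\kappa$ by

$$
\frac{(l-\alpha+\lambda)(l-\alpha+1)}{(l+l_1^0+1+s)^2}\,\frac{e(l+1)}{e(l)}\prod_{j\ne i}\frac{d(l+l_j+1)}{d(l+l_j)} .
$$

If $|\kappa|+1\le N/2$, then $l\ge\lambda N/2$ and $l=\lambda N+O(1+|\kappa|)$. Replacing each $l_j$ by $l_j^0$ changes the logarithm of the product by $O(|\kappa|/N^2)$. With the factor $j=i$ included, the product then telescopes to

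$$
\frac{(l+l_1^0+\lambda)(l+l_1^0+1)}{(l+\alpha)(l+\alpha+1-\lambda)} .
$$

Expanding the finitely many factors that remain, we obtain for $|\kappa|=n\le N/2$

$$
\log\Omega_\kappa=\frac{\omega k_n}\pi+O(k_n^2),\qquad\omega=\frac{3\lambda-1-4\mu-2s}{2\lambda}. \tag{22}
$$

From (2) we also have

$$
E_\kappa=vk_n+2\epsilon^2\,\mathrm{ct}(\kappa)+O(\epsilon k_n)=vk_n+O(k_n^2). \tag{23}
$$

For large $\tau$ and $n\le N/2$, equations (3), (22) and (23) imply

$$
|\Omega_\kappa e^{-\tau E_\kappa}-e^{-\tau vk_n}|\le C(k_n+\tau k_n^2)e^{-2c\tau k_n}\le C\tau^{-1}e^{-c\tau k_n}.
$$

By (18), these errors sum to at most $C\tau^{-1}(1-e^{-c\epsilon\tau})^{-\gamma}$. The main terms, summed over all $n$, give $(1-e^{-v\epsilon\tau})^{-\gamma}\ge c(N/\tau)^\gamma$. The terms with $n>N/2$ contribute $O(e^{-c\tau}N^\gamma)$ to either series; for (21) this follows from $\|\mathcal O\|^2\le CN^\gamma$. We conclude:

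**Theorem 3.** *Let $\lambda>0$ and $\mu,\mu',\nu\ge0$. For $\tau\ge1$, uniformly in $N$,*

$$
(\mathcal O,P_\tau\mathcal O)=\big(1-e^{-2\pi v\tau/L}\big)^{-\gamma}\big(1+O(\tau^{-1})\big),\qquad\gamma=\frac{(\mu'-\mu)^2}{4\lambda}.
$$

By (19), the return amplitude for $1\ll\tau\ll L$ is therefore asymptotic to

$$
\mathcal A\,(k_F^2\tau)^{-\gamma},\qquad\mathcal A=\lim_{N\to\infty}(\lambda N)^\gamma\prod_{j=0}^{N-1}b(a+j\lambda)^{-1}.
$$

The dimension $\gamma/2$ agrees with the static overlap exponent of [4].

### B. The subleading density correlation

At $\mu=1/2$ the same form factors describe the contact density $\rho_b=\lim_{y\to0}\rho(y)/y$. Integrating $(\nabla J_\kappa,\nabla\Lambda)=\epsilon^2\langle\sum_j(1-x_j)\partial_{x_j}J_\kappa\rangle$ by parts leaves a constant multiple of $\langle J_\kappa\rangle$ and a boundary term at $x=0$. Since $x\simeq\epsilon^2y^2/4$, this gives

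$$
\langle J_\kappa\rho_b\rangle=-\tfrac12E_\kappa\langle J_\kappa\Lambda\rangle\qquad(\kappa\ne\emptyset).
$$

Differentiating (20) at $s=0$, we find the connected correlation

$$
G_b(\tau)=\frac14\sum_{\kappa\ne\emptyset}m_\kappa\Omega_\kappa\,\varphi(E_\kappa),\qquad
m_\kappa=\lim_{s\to0}\frac{[-s]_\kappa^2}{s^2h_\kappa h'_\kappa},\qquad\varphi(E)=E^2e^{-\tau E}.
$$

By (18), the $m_\kappa$ with $|\kappa|=n$ sum to $1/(\lambda n)$. They are proportional to the squared coefficients of the $n$-th power sum in the orthonormal Jack basis. The Jack Laplace-Beltrami operator has eigenvalues $\mathrm{ct}(\kappa)$, and its diagonal entry on that power sum is $(1-\lambda)n(n-1)/2$ [15]. This number is therefore the $m_\kappa$-weighted mean of $\mathrm{ct}(\kappa)$.

By (19), $\operatorname{Var}\Lambda=\lambda^{-1}\log N+O(1)$. By (22), the terms with $n\le N/2$ account for this variance up to $O(1)$. The remaining terms thus contribute $O(e^{-c\tau})$ to $G_b$.

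For $n\le N/2$ we expand with (22) and (23). The second-order Taylor remainder is $O(k_n^4(1+\tau k_n)^2e^{-c\tau k_n})$. Letting $N\to\infty$ gives

$$
G_b=\frac1{4\lambda}\int_0^\infty\frac{dk}k\Big[\Big(1+\frac{\omega k}\pi\Big)\varphi(vk)+(1-\lambda)k^2\varphi'(vk)\Big]+O(\tau^{-4}),
$$

with $\omega=3(\lambda-1)/(2\lambda)$. Evaluating the integral gives our last result.

**Theorem 4.** *For $\mu=1/2$, $\lambda>0$ and $\nu\ge0$, every limit point of $G_b(\tau)$ as $N\to\infty$ satisfies*

$$
G_b(\tau)=\frac1{4\lambda\tau^2}\Big[1+\frac{2(\lambda-1)}{k_F^2\tau}+O(\tau^{-2})\Big]\qquad(\tau\to\infty).
$$

The expansion in even powers of $1/\tau$, proposed in [2] for all $\lambda$, therefore fails for this contact density whenever $\lambda\ne1$.

To summarize, we have derived the dimension-one scaling law and its amplitude for local observables at all couplings, together with the Fermi-edge law for a sudden change of the wall. For $\mu>1/2$ we have shown that all density correlations near the wall converge to those of the $c=1$ chiral current. Our results concern imaginary time. We have not treated Theorem 2 for $\mu\le1/2$, or the one-particle Green function.
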